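\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lema}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\mathbb P}
\newcommand{\aut}{\mathfrak a}

\begin{document}

\title{Stable hypersurfaces with vanishing hessian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every $d\geq 4$ and every large $N$ there is an irreducible hypersurface of degree $d$ in $\p^N$ with vanishing hessian which is stable in the sense of Geometric Invariant Theory and whose polar image is not a cone. We also construct cubic hypersurfaces with vanishing hessian whose polar image is not a cone, in $\p^{39}$ and in all large dimensions. Finally we give sextics with the same property in $\p^N$ for every $N\geq 9$.
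\end{abstract}

\maketitle

\section*{Introduction}

In this paper we show that the structure shared by the classical hypersurfaces with vanishing hessian does not persist in higher dimension. In every degree $d\geq 3$ the polar image of such a hypersurface need not be a cone, and for $d\geq 4$ the hypersurface can be stable as well (see Theorems \ref{main}, \ref{cubic} and \ref{sextic}).

Let $X=V(f)\subset\p^N$ be a complex hypersurface and let $Z\subseteq(\p^N)^*$ be its polar image, the closure of the image of the map given by the partial derivatives of $f$. The hessian determinant of $f$ vanishes identically exactly when $Z\neq(\p^N)^*$. Hesse believed that this forces $X$ to be a cone. Gordan and Noether \cite{GN} proved that he was right for $N\leq 3$ and wrong for $N\geq 4$, the simplest counterexample being
\begin{equation}\label{perazzo}
P=t_1t_4^2+t_2t_4t_5+t_3t_5^2 .
\end{equation}
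The case $N=4$ was classified in \cite{GN,Fr}, see also \cite{dB2}. Cubics were classified for $N\leq 6$ by Gondim and Russo \cite{GR}, following Perazzo \cite{Pe}.

Two weak forms of Hesse's claim survive in these classifications. The first is that $Z$, if not $X$, is a cone. Equivalently, the dual variety $Z^*\subset\p^N$ spans a proper linear subspace. In the classical series this subspace is contained in $\Sing X$ and is called the {\it core} of $X$, and the canonical forms come from cutting $X$ with the linear spaces through it, see \cite{CRS,GR,GRS}. The examples obtained by Gondim, Russo and Staglian\`o from the Dual Cayley Trick \cite{GRS} have a core too. De Bondt \cite{dB3} showed that $Z$ is a cone whenever the hessian matrix has rank at most four. He also found in \cite{dB1} homogeneous solutions without linear invariants of the differential equation underlying the Gordan--Noether theory, but these are not constructed from hessians.

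The second weak form is that $X$ is unstable. To see this it is enough to give weights with negative sum to the variables in such a way that no monomial of $f$ has negative weight. For \eqref{perazzo} one takes $(-2,-2,-2,1,1)$, and similar weights can be read off from all the canonical forms in \cite{Fr,GR}. If this were a general fact, then every form with vanishing hessian would have a Hilbert--Mumford normal form, and the Hessian map studied in \cite{CO} would be defined on the whole semistable locus.

Theorem \ref{main} shows that, in every degree $d\geq 4$ and in all large dimensions, there are hypersurfaces with vanishing hessian which have closed orbit and finite automorphism group and for which $Z^*$ spans $\p^N$. For cubics the first weak form already fails for
$$\Pf(Y)+\Pf(Y')+u^t(Y+Y')v,$$
where $Y,Y'$ are generic skew-symmetric matrices of order six and $u,v$ vary in $\C^5\subset\C^6$. Thus the description of cubics in \cite{GR} cannot be extended to all $N$. We have not been able to decide whether a cubic with vanishing hessian can be semistable, see Remark \ref{open}.

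The closest earlier example known to us comes from another subject. The prehomogeneous vector space $(\operatorname{Sp}_{2n}\times\operatorname{SO}_3\times\operatorname{GL}_1,\C^{2n}\otimes\C^3)$, $n\geq 2$, of Sato and Kimura \cite{SK} is not regular, which means that its quartic relative invariant has vanishing hessian. Since the representation is irreducible, this quartic is semistable and its polar image is not a cone, although we have not seen this pointed out in the literature on Hesse's problem. It is not stable. It suggested our construction, in which the aim is to make $\codim Z$ much larger than the dimension of the automorphism group. Part of the codimension can then be spent on destroying the automorphisms.

The paper is organized as follows. Section \ref{prel} studies the behaviour of $Z^*$ under sums and linear sections and recalls what we need from invariant theory. In Section \ref{blocks} we use linear systems of cones with moving vertex to construct polystable forms with vanishing hessian. In Section \ref{stable} we deform them into stable ones. Section \ref{cubics} treats cubics, and Section \ref{low} contains the examples in low dimension.

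\section{Preliminaries}\label{prel}

\subsection{The polar image and its dual}

We work over $\C$. Let $V$ be a vector space of dimension $N+1$ and let $f\in S^dV^*$ be a non-zero form of degree $d\geq 3$. We write $\partial_v$ for the derivative along $v\in V$ and $\nabla f:V\to V^*$ for the gradient. Put
$$N_f(x)=\ker\Hess_f(x)\subseteq V.$$
Let $\kappa(f)$ be the minimum of $\dim N_f(x)$ and let $\mathcal U_f\subseteq V$ be the open set where it is attained. By generic smoothness $\kappa(f)=\codim Z$, and if $\kappa(f)>0$ then
$$Z^*=\overline{\bigcup_{x\in\mathcal U_f}\p(N_f(x))}.$$
This variety is irreducible, and it is degenerate if and only if $Z$ is a cone. The Gordan--Noether Identity implies that
\begin{equation}\label{GNid}
\nabla f\ \text{ is constant on }\ x+N_f(x)
\end{equation}
for general $x$, see \cite[\S 1.2]{GR}, and hence by continuity for all $x\in\mathcal U_f$.

\begin{defin}
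Let $W_f\subseteq V$ be the span of the spaces $N_f(x)$, $x\in\mathcal U_f$. We say that $f$ is {\it coreless} if $W_f=V$. Equivalently, $f$ has vanishing hessian and its polar image is not a cone.
\end{defin}

The space $W_f$ is invariant under the linear automorphisms of $f$. It contains all the values of any rational map $h:V\dashrightarrow V$ such that $\Hess_f\cdot h=0$.

\begin{lema}\label{chain}
Let $f=Q(\varphi_1,\ldots,\varphi_k)$, where $Q$ is a polynomial and $\varphi=(\varphi_1,\ldots,\varphi_k):V\to\C^k$ is a polynomial map. Fix $x\in V$ and put $a=\nabla Q(\varphi(x))$. Suppose that $v\in V$ satisfies
$$\partial_v\Big(\sum_i a_i\varphi_i\Big)\equiv 0\qquad\text{and}\qquad d\varphi_x(v)\in\ker\Hess_Q(\varphi(x)).$$
Then $v\in N_f(x)$.
\end{lema}

\begin{proof}
By the chain rule $\Hess_f(x)=\sum_i a_i\Hess_{\varphi_i}(x)+d\varphi_x^t\,\Hess_Q(\varphi(x))\,d\varphi_x$.
\end{proof}

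\begin{lema}\label{section}
Let $f$ be coreless with $\kappa(f)\geq 2$ and let $H\subset V$ be a general hyperplane. Then $f_{|H}$ is coreless and $\kappa(f_{|H})=\kappa(f)-1$. If $V(f)$ is not a cone, neither is $V(f_{|H})$.
\end{lema}

\begin{proof}
Let $\mathcal U\subseteq\mathcal U_f$ be the open set where $\nabla f\neq 0$. By Euler's formula $x\notin N_f(x)$ for $x\in\mathcal U$. Suppose that $x\in\mathcal U\cap H$ and $N_f(x)\not\subset H$. Then $V=H+N_f(x)$, so the hessian matrix of $f_{|H}$ at $x$ has kernel $N_f(x)\cap H$. Its rank is the generic rank of $\Hess_f$, which is the largest possible.

Consider the irreducible varieties
\begin{align*}
I&=\{(x,[y],H)\ :\ x\in\mathcal U,\ y\in N_f(x),\ x,y\in H\},\\
J&=\{([y],H)\ :\ [y]\in Z^*,\ y\in H\}.
\end{align*}
The open set $I^\circ\subseteq I$ where $N_f(x)\not\subset H$ is not empty, since $\kappa(f)\geq 2$. We claim that the projection $I\to J$ is dominant. Given $x\in\mathcal U$ and $0\neq y\in N_f(x)$, choose $y'\in N_f(x)$ independent of $y$. By \eqref{GNid} we have $y\in N_f(x+ty')$ for all $t$. Moreover $x+ty'\in\mathcal U$ for all but finitely many $t$. As $x,y,y'$ are independent, a general hyperplane through $y$ contains one of these points of $\mathcal U$, proving the claim.

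Thus, for general $H$, the points $[y]$ occurring in triples $(x,[y],H)\in I^\circ$ are dense in $Z^*\cap\p(H)$. By the first paragraph $\kappa(f_{|H})=\kappa(f)-1$, and the dual of the polar image of $f_{|H}$ contains $Z^*\cap\p(H)$. This set spans $\p(H)$, being a general hyperplane section of an irreducible non-degenerate variety of positive dimension.

Finally, let $v\in H$ be such that $\partial_vf$ vanishes on $H$. By \eqref{GNid} it vanishes on all the spaces $x+N_f(x)$ with $x\in\mathcal U\cap H$. In general these are transverse to $H$, so they fill a dense subset of $V$. Hence $\partial_vf=0$.
\end{proof}

\subsection{Stability}

A non-zero form $f$ is {\it polystable} if its $\SL(V)$-orbit is closed, and {\it stable} if moreover its stabilizer is finite. Stability is a Zariski open condition, see \cite{MFK}. For $A\in\mathfrak{gl}(V)$ let $Af$ be the derivative of $f$ along the vector field $x\mapsto Ax$, and put
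$$\aut(f)=\{A\in\mathfrak{gl}(V)\ :\ Af=0\}.$$

A hermitian product on $V$ induces one on polynomials: in orthonormal coordinates the monomials $x^\alpha$ are orthogonal and $\|x^\alpha\|^2=\alpha!$. Multiplication by $x_i$ is then adjoint to $\partial/\partial x_i$. By the theorem of Kempf and Ness \cite{KN}, $f$ is polystable if and only if there is a hermitian product on $V$ such that $\langle Af,f\rangle=0$ for every traceless $A$. This amounts to
\begin{equation}\label{KN}
\langle\partial_vf,\partial_wf\rangle=\rho\,\langle v,w\rangle\quad\text{for all } v,w\in V,
\end{equation}
with a constant $\rho>0$, which can be made equal to $1$ by rescaling the product. In this case $V(f)$ is not a cone, and $\langle Af,f\rangle=\rho\operatorname{tr}A$ shows that $\aut(f)$ is the Lie algebra of the stabilizer of $f$ in $\SL(V)$. The same holds for alternating forms, with contractions in place of derivatives.

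We write $f\oplus g$ for the sum of two forms in disjoint sets of variables.

\begin{lema}\label{sum}
Let $f,g,g'$ be non-zero forms of degree $d\geq 3$. Then:
\begin{enumerate}
\item[i)] $\kappa(f\oplus g)=\kappa(f)+\kappa(g)$, and $f\oplus g$ is coreless if $f$ and $g$ are;
\item[ii)] if $f$ and $g$ are polystable, then so is $f\oplus g$, and $\aut(f\oplus g)=\aut(f)\oplus\aut(g)$;
\item[iii)] $f\oplus g\oplus g'$ is irreducible.
\end{enumerate}
\end{lema}

\begin{proof}
The hessian matrix of $f\oplus g$ is block diagonal, which gives i). If \eqref{KN} holds with $\rho=1$ for $f$ and for $g$, it holds for $f\oplus g$. The four blocks of a matrix $A$ contribute to $A(f\oplus g)$ in four distinct bidegrees. If $A(f\oplus g)=0$, the two off-diagonal blocks therefore vanish, because $V(f)$ and $V(g)$ are not cones. This proves ii). In iii), the restriction to a suitable three-dimensional subspace is $x^d+y^d+z^d$.
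\end{proof}

Let $f$ be polystable. Its stabilizer $G\subset\SL(V)$ is reductive and acts on the normal space to the orbit,
$$\mathcal N=S^dV^*/\mathfrak{sl}(V)f .$$
A point of $\mathcal N$ is {\it $G$-stable} if it has closed $G$-orbit and finite stabilizer. Identify $\mathcal N$ with a $G$-invariant complement of $\mathfrak{sl}(V)f$. Luna's Slice Theorem \cite{Lu} implies that $f+\nu$ is stable for every $G$-stable $\nu$ in some neighbourhood of $0\in\mathcal N$.

\begin{lema}\label{luna}
If the class $[\delta]\in\mathcal N$ of a form $\delta$ is $G$-stable, then $f+\varepsilon\delta$ is stable for small $\varepsilon\neq 0$.
\end{lema}

\begin{proof}
The map $\SL(V)\times\mathcal N\to S^dV^*$, $(g,\nu)\mapsto g\cdot(f+\nu)$, is a submersion at $(1,0)$. Hence $f+\varepsilon\delta$ is in the orbit of some $f+\nu_\varepsilon$ with $\nu_\varepsilon=\varepsilon[\delta]+O(\varepsilon^2)$. The $G$-stable points form an open cone, so $\nu_\varepsilon$ is $G$-stable for small $\varepsilon\neq0$.
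\end{proof}

\section{Linear systems of cones with moving vertex}\label{blocks}

Let $\varphi_1,\ldots,\varphi_k$ be linearly independent forms of degree $e\geq 2$ on a vector space $V$. For $a\in\C^k$ and $x\in V$ put
$$\varphi_a=\sum_ia_i\varphi_i,\qquad K_a=\{v\in V:\partial_v\varphi_a\equiv 0\},\qquad N(a,x)=K_a\cap\ker d\varphi_x .$$
We call $K_a$ the vertex of $\varphi_a$. The spaces $N(a,x)$ form a vector bundle over the open set of $\C^k\times V$ where their dimension takes its minimum value $c$.

\begin{defin}
We say that $(V;\varphi_1,\ldots,\varphi_k)$ is a {\it block} of degree $e$ and corank $c$ if the following conditions hold.
\begin{enumerate}
\item[(B1)] The spaces $N(a,x)$ of dimension $c$ span $V$.
\item[(B2)] The vertices of any $k-1$ of the forms $\varphi_i$ intersect in $0$, and the only $A\in\mathfrak{gl}(V)$ with $A\varphi_1=\cdots=A\varphi_k=0$ is $A=0$.
\item[(B3)] For some hermitian product on $V$ and some constant $\rho$ we have $\|\varphi_i\|=1$ for all $i$, and $\sum_i\langle\partial_v\varphi_i,\partial_w\varphi_i\rangle=\rho\langle v,w\rangle$ for all $v,w\in V$.
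\end{enumerate}
\end{defin}

Taking traces in (B3) and using Euler's formula we find
$$\rho=\frac{ke}{\dim V}.$$
We call $\rho$ the {\it slope} of the block. To verify (B2) we shall use the fact that $A\varphi_a=0$ implies $A(K_a)\subseteq K_a$, as one sees by differentiating $A\varphi_a=0$ along a vector of $K_a$.

The first family of blocks comes from the maps $a\wedge:\Lambda^p\C^{2p+1}\to\Lambda^{p+1}\C^{2p+1}$. These form a well known linear space of singular matrices, see for instance \cite{DM}. Let $C_p=\frac1{2p+1}\binom{2p+1}{p}$ be the $p$-th Catalan number.

\begin{prop}\label{wedge}
Let $p\geq4$ be even, let $k=2p+1$, $E=\C^k$ and $V=\Lambda^pE$. For a suitable identification $\Lambda^kE\simeq\C$, the quadratic forms
$$\varphi_a(\omega)=a\wedge\omega\wedge\omega,\qquad a\in E,$$
give a block of slope $2/C_p$ and corank at least $\binom{2p}{p-1}-k$.
\end{prop}

\begin{proof}
The pairing $\Lambda^{p+1}E\times\Lambda^pE\to\Lambda^kE$ is perfect. So for $a\neq 0$ we have $K_a=a\wedge\Lambda^{p-1}E$, which has dimension $\binom{2p}{p-1}$. Hence $c\geq\binom{2p}{p-1}-k>0$. The span in (B1) is non-zero and $\SL(E)$-invariant, so it is $V$.

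A non-zero $p$-vector is not divisible by $2p$ independent vectors, which gives the first part of (B2). If $A$ kills every $\varphi_a$, then for independent $a_1,\ldots,a_p$ it preserves the line $K_{a_1}\cap\cdots\cap K_{a_p}=\C\,a_1\wedge\cdots\wedge a_p$. The decomposable $p$-vectors form an irreducible variety spanning $V$, so $A$ is a scalar. Therefore $A=0$.

The norms $\|\varphi_i\|$ are all equal, and we normalize them to $1$. The hermitian form in (B3) is invariant under $\operatorname{SU}(k)$, so (B3) follows from Schur's Lemma. The slope is $2k/\binom kp=2/C_p$.
\end{proof}

The second family generalizes the maximal minors of an $e\times(e+1)$ matrix, which appear in the Dual Cayley Trick. For $e=2$ the same formula gives three quadrics, the sum of whose squares is the quartic of Sato and Kimura.

We need the fact that a general alternating form $\Omega\in\Lambda^eU^*$ is stable for $\SL(U)$ when $\dim\Lambda^eU^*>\dim\SL(U)$. Indeed, an irreducible representation of a simple group, of dimension larger than that of the group, has finite generic stabilizer \cite{AVE}. A representation of a semisimple group with reductive generic stabilizer has closed generic orbits \cite{Po}.

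\begin{prop}\label{omega}
Let $e\geq3$, let $U$ be a vector space whose dimension $u$ is large with respect to $e$, and let $\Omega\in\Lambda^eU^*$ be general. After rescaling $\Omega$, the forms
$$\varphi_j(x_0,\ldots,x_e)=(-1)^j\,\Omega(x_0,\ldots,\widehat{x_j},\ldots,x_e),\qquad j=0,\ldots,e,$$
on $V=U^{e+1}=\C^{e+1}\otimes U$ give a block of degree $e$ and slope $e/u$.
\end{prop}

\begin{proof}
The value $\varphi_a(x)$ is that of the alternating form $dt\wedge\Omega$ on the vectors $(a_0,x_0),\ldots,(a_e,x_e)$ of $\C\oplus U$. So the construction is equivariant for $\SL_{e+1}$. Since $\Omega$ is stable, its contraction with a non-zero vector is non-zero. Thus for $a^0=(1,0,\ldots,0)$ the vertex of $\varphi_{a^0}=\Omega(x_1,\ldots,x_e)$ is $a^0\otimes U$. Consequently $K_a=a\otimes U$ for every $a\neq0$.

The space $N(a^0,x)\subseteq a^0\otimes U$ is cut out by the $e$ linear forms
$$\Omega(\,\cdot\,,x_1,\ldots,\widehat{x_j},\ldots,x_e),\qquad j=1,\ldots,e.$$
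For general $\Omega$ and general $x,x'$, the $2e$ linear forms attached to $x$ and $x'$ are independent. Indeed this is an open condition, and it holds for $\Omega=dz_1\wedge\cdots\wedge dz_e+dz_{e+1}\wedge\cdots\wedge dz_{2e}$ and the obvious coordinate vectors. Hence $c=u-e$ and $N(a^0,x)+N(a^0,x')=a^0\otimes U$. By equivariance we get (B1).

Any two of the vertices of the $\varphi_j$ intersect in $0$. If $A$ kills every $\varphi_a$, it preserves every $a\otimes U$, so that $A=1\otimes B$ with $B\in\mathfrak{gl}(U)$. Then $B$ kills $\Omega$, and $B=0$ by stability. This proves (B2).

Choose a hermitian product on $U$ for which $\Omega$ satisfies the analogue of \eqref{KN}, and take the orthogonal sum on $U^{e+1}$. Rescale $\Omega$ so that $\|\varphi_j\|=1$ for all $j$. The derivatives of $\varphi_j$ along two different summands of $V$ are orthogonal, since they have different multidegrees. On each summand the form in (B3) is one and the same multiple of the given product. This proves (B3), and the slope is $(e+1)e/((e+1)u)$.
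\end{proof}

We now combine two blocks of the same slope.

\begin{thm}\label{master}
Let $(V;\varphi_1,\ldots,\varphi_k)$ and $(V';\varphi'_1,\ldots,\varphi'_{k'})$ be blocks of degrees $e,e'$ and of the same slope, and let $c$ be the corank of the first. Consider the form of degree $e+e'$ on $V^{k'}\oplus (V')^{k}$ given by
$$F=\sum_{i=1}^k\sum_{j=1}^{k'}\varphi_i(x_j)\,\varphi'_j(x'_i).$$
Then:
\begin{enumerate}
\item[i)] $F$ is coreless and $\kappa(F)\geq c$;
\item[ii)] $F$ is polystable;
\item[iii)] $\dim\aut(F)\leq kk'$.
\end{enumerate}
\end{thm}

\begin{proof}
Index the $k+k'$ summands $V_\alpha$ of the ambient space by the vertices of a complete bipartite graph, and write $\alpha\sim\beta$ for adjacent vertices. Then
$$F=\sum_{\{\alpha,\beta\}:\ \alpha\sim\beta}\varphi_{\alpha\beta}(x_\alpha)\,\varphi_{\beta\alpha}(x_\beta),$$
where for each $\alpha$ the forms $\varphi_{\alpha\beta}$, $\beta\sim\alpha$, are a block on $V_\alpha$ of degree $e_\alpha\geq 2$.

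i) Fix $\alpha$ and put $a=(\varphi_{\beta\alpha}(x_\beta))_{\beta\sim\alpha}$. Lemma \ref{chain} shows that the subspace $N(a,x_\alpha)$ of $V_\alpha$ is contained in $N_F(x)$. The entries of $a$ are non-zero forms in disjoint sets of variables, none of which involves $x_\alpha$. So the map $x\mapsto(a,x_\alpha)$ is dominant. By (B1) we get $V_\alpha\subseteq W_F$, and i) follows.

ii) For $v\in V_\alpha$ we have
$$\partial_vF=\sum_{\beta\sim\alpha}\partial_v\varphi_{\alpha\beta}(x_\alpha)\,\varphi_{\beta\alpha}(x_\beta).$$
The term indexed by $\beta$ has degree $e_\alpha-1\geq1$ in $x_\alpha$ and degree $e_\beta$ in $x_\beta$. This multidegree determines the ordered pair $(\alpha,\beta)$. Hence derivatives along different summands are orthogonal, while for $v,w\in V_\alpha$ condition (B3) gives
$$\langle\partial_vF,\partial_wF\rangle=\sum_{\beta\sim\alpha}\langle\partial_v\varphi_{\alpha\beta},\partial_w\varphi_{\alpha\beta}\rangle\,\|\varphi_{\beta\alpha}\|^2=\rho\langle v,w\rangle .$$
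The slope $\rho$ does not depend on $\alpha$, so \eqref{KN} holds.

iii) Let $A\in\aut(F)$ have components $A_{\alpha\gamma}:V_\gamma\to V_\alpha$. Then
\begin{equation}\label{AF}
0=AF=\sum_{\alpha,\gamma}\ \sum_{\beta\sim\alpha}(d\varphi_{\alpha\beta})_{x_\alpha}(A_{\alpha\gamma}x_\gamma)\ \varphi_{\beta\alpha}(x_\beta).
\end{equation}
Fix $\alpha\neq\gamma$ and a vertex $\beta\sim\alpha$ different from $\gamma$. Consider the part of \eqref{AF} of degrees $e_\alpha-1,\,1,\,e_\beta$ in $x_\alpha,\,x_\gamma,\,x_\beta$. Of these three groups of variables, only $x_\beta$ occurs with the degree of its block. So this part consists of the displayed term and possibly of the term with $\alpha$ and $\gamma$ exchanged. In the latter, $x_\beta$ occurs only through the factor $\varphi_{\beta\gamma}$, which is linearly independent of $\varphi_{\beta\alpha}$. Therefore the displayed term is zero, that is, the image of $A_{\alpha\gamma}$ lies in the vertex of $\varphi_{\alpha\beta}$. This holds for all $\beta\sim\alpha$ with at most one exception, so $A_{\alpha\gamma}=0$ by (B2).

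Now \eqref{AF} splits into the equations
$$(A_{\alpha\alpha}\varphi_{\alpha\beta})\,\varphi_{\beta\alpha}+\varphi_{\alpha\beta}\,(A_{\beta\beta}\varphi_{\beta\alpha})=0,$$
one for each edge. Thus $A_{\alpha\alpha}\varphi_{\alpha\beta}=\lambda_{\alpha\beta}\varphi_{\alpha\beta}$ for constants $\lambda_{\alpha\beta}=-\lambda_{\beta\alpha}$. By (B2) these $kk'$ constants determine $A$.
\end{proof}

\section{Stable hypersurfaces with vanishing hessian of degree $d\geq4$}\label{stable}

We first show that a polystable form can be made stable by adding powers of linear forms, whose number depends only on the dimension of the stabilizer.

\begin{prop}\label{powers}
Let $f$ be a polystable form of degree $d\geq4$ in $n\geq12(d+1)^3$ variables. Let $s=\dim\aut(f)$ and $r=2s+1$. Then there are linear forms $\ell_1,\ldots,\ell_r$ such that $f+\ell_1^d+\cdots+\ell_r^d$ is stable.
\end{prop}

\begin{proof}
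Let $G$ and $\mathcal N$ be as in Lemma \ref{luna}, so that $\dim G=s<n^2$. By that lemma it is enough to show that the class of $\sum\ell_i^d$ in $\mathcal N$ is $G$-stable for general $\ell_1,\ldots,\ell_r$.

For a non-trivial one-parameter subgroup $\lambda$ of $G$, let $\mathcal N_\lambda\subseteq\mathcal N$ be the sum of the weight spaces of non-negative weight. By the Hilbert--Mumford criterion, the points which are not $G$-stable form the union of the sets $G\cdot\mathcal N_\lambda$, with $\lambda$ in a fixed maximal torus. Only finitely many subspaces $\mathcal N_\lambda$ occur in this union. So it suffices to prove that each set
$$B_\lambda=\Big\{(\ell_1,\ldots,\ell_r)\in(V^*)^r\ :\ \Big[\sum\ell_i^d\Big]\in\mathcal N_\lambda\Big\}$$
has codimension at least $s+1$, for then $G\cdot B_\lambda$ is not dense.

We begin by bounding the codimension of $\mathcal N_\lambda$. Choose coordinates $x_1,\ldots,x_n$ which are eigenvectors of $\lambda$, with $x_1$ of least weight $-w<0$. Let $m$ be the number of coordinates of weight less than $w/d$. The weights add up to zero, so $0\geq -mw+(n-m)w/d$, that is $m\geq n/(d+1)$. The product of $x_1$ with a monomial of degree $d-1$ in these $m$ coordinates has negative weight. Since $d-1\geq 3$, there are at least $m^3/6\geq2n^2$ such products. As $\dim\mathfrak{sl}(V)f<n^2$, we conclude that
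$$\dim\mathcal N/\mathcal N_\lambda>n^2>s .$$

We can therefore choose a surjective linear map $L:S^dV^*\to\C^{s+1}$ which factors through $\mathcal N/\mathcal N_\lambda$. Put $\psi(\ell)=L(\ell^d)$ and
$$\Psi:(V^*)^r\to\C^{s+1},\qquad\Psi(\ell_1,\ldots,\ell_r)=\psi(\ell_1)+\cdots+\psi(\ell_r).$$
Then $B_\lambda\subseteq\Psi^{-1}(0)$, and we estimate this fiber as in \cite{Bi}. The $d$-th powers span $S^dV^*$. Hence $\xi\circ\psi$ is a non-zero form for every non-zero linear form $\xi$ on $\C^{s+1}$, and its critical locus is a proper subvariety of $V^*$. If $d\Psi$ is not surjective at $(\ell_1,\ldots,\ell_r)$, then for some $[\xi]\in\p^s$ all the $\ell_i$ lie in this critical locus. So the points where $d\Psi$ is not surjective form a set of codimension at least $r-s=s+1$. At its other points $\Psi^{-1}(0)$ has codimension exactly $s+1$, and the proof is complete.
\end{proof}

The form produced by Proposition \ref{powers} need not be coreless, even if $f$ is. To recover this property we realize it as a special linear section of a coreless form and then move the section.

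\begin{thm}\label{main}
For every $d\geq4$ there is an integer $N_0(d)$ with the following property. For every $N\geq N_0(d)$ there is an irreducible hypersurface $X=V(f)\subset\p^N$ of degree $d$ such that:
\begin{enumerate}
\item[i)] $X$ has vanishing hessian;
\item[ii)] $X$ is stable, and in particular it is not a cone;
\item[iii)] the polar image $Z$ is not a cone, that is, $Z^*$ spans $\p^N$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $p$ be large and even. Then $C_p$ is even, because the terms of the recursion $C_p=\sum_{i=0}^{p-1}C_iC_{p-1-i}$ are equal in pairs. We apply Theorem \ref{master}, taking as first block that of Proposition \ref{wedge}. If $d=4$ the second block is a copy of the first. If $d\geq5$ it is that of Proposition \ref{omega}, with $e=d-2$ and $u=(d-2)C_p/2$. In both cases the two slopes are $2/C_p$. We obtain polystable coreless forms $F_p$ of degree $d$ with
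$$\kappa(F_p)\geq\binom{2p}{p-1}-(2p+1),\qquad\dim\aut(F_p)\leq(2p+1)\max\{2p+1,\,d-1\}.$$
The first bound is exponential in $p$ and the second is quadratic.

Fix one of these forms, call it $g$, and let $\gamma$ be its number of variables. Fix also a vector $v$ with $g(v)=1$. Now choose $p$ so large that $F=F_p$ has $n\geq12(d+1)^3$ variables and
$$\kappa(F)>\gamma\,(2s+2),\qquad\text{where } s=\dim\aut(F).$$
Put $r=2s+1$ and
$$M=F\oplus\underbrace{g\oplus\cdots\oplus g}_{r+1}.$$
By Lemma \ref{sum} the form $M$ is coreless and $\kappa(M)\geq\kappa(F)$.

By Proposition \ref{powers} there is a stable form $F+\sum_{i=1}^r\ell_i^d$. It is the pull-back of $M$ by the linear embedding
$$x\mapsto(x,\ \ell_1(x)v,\ \ldots,\ \ell_r(x)v,\ 0).$$
The form $F\oplus z^d$ in $n+1$ variables is also polystable, with stabilizer of dimension $s$, by Lemma \ref{sum}. So there is a stable form $F+z^d+\sum_{i=1}^r(\ell'_i)^d$. It is the pull-back of $M$ by
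$$(x,z)\mapsto(x,\ \ell'_1(x,z)v,\ \ldots,\ \ell'_r(x,z)v,\ zv).$$
Since stability is an open condition, the restriction of $M$ to a general subspace of dimension $n$, or of dimension $n+1$, is stable. These subspaces have codimension at most $\gamma(2s+2)<\kappa(M)$. By repeated use of Lemma \ref{section}, those on which $M$ is coreless are dense in the Grassmannian. Hence there exist stable coreless forms of degree $d$ in $n$ variables and in $n+1$ variables.

Every large integer $N+1$ is a sum of at least three terms, each equal to $n$ or to $n+1$. By Lemma \ref{sum} the corresponding sum of forms is coreless, stable and irreducible.
\end{proof}

\section{Cubics whose polar image is not a cone}\label{cubics}

Theorem \ref{master} needs two blocks of degree at least two, so it gives no cubics. We use instead the adjoint identity for Pfaffians.

Let $E=\C^6$ have basis $e_1,\ldots,e_6$ and dual basis $e^1,\ldots,e^6$. We write $e_{ij}=e_i\wedge e_j$, and so on. The volume elements give identifications $\Lambda^4E=\Lambda^2E^*$ and $\Lambda^4E^*=\Lambda^2E$. For $Y$ in $\Lambda^2E^*$ or in $\Lambda^2E$ put
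$$\Pf(Y)=\tfrac16\,Y\wedge Y\wedge Y,\qquad Y^\#=\tfrac12\,Y\wedge Y=\nabla\Pf(Y).$$
The classical identities $(Y^\#)^\#=\Pf(Y)Y$ and $\Pf(Y^\#)=\Pf(Y)^2$ can be checked on $ae^{12}+be^{34}+ce^{56}$. Let $Y\in\Lambda^2E^*$ with $\Pf(Y)\neq0$. Differentiating the first identity at the point $Y^\#$ in the direction $\eta\in\Lambda^2E$ and dividing by $\Pf(Y)$, we obtain
\begin{equation}\label{adj}
Y\wedge(Y^\#\wedge\eta)=Y(\eta)\,Y^\#+\Pf(Y)\,\eta .
\end{equation}

Let $U\subset E$ be the span of $e_1,\ldots,e_5$. On the space $V=\Lambda^2E^*\oplus\Lambda^2E^*\oplus U\oplus U$, of dimension $40$, consider the cubic form
\begin{equation}\label{f40}
f(Y,Y',u,v)=\Pf(Y)+\Pf(Y')+(Y+Y')(u,v).
\end{equation}
It is a linear section of the sum of two copies of the Cartan cubic, whose tangent hyperplane section is one of the examples in \cite[\S5]{GR}.

\begin{thm}\label{cubic}
The cubic hypersurface $V(f)\subset\p^{39}$ defined by \eqref{f40} is irreducible and has vanishing hessian. Neither it nor its polar image is a cone. Cubic hypersurfaces with these properties exist in $\p^N$ for every $N\geq1521$.
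\end{thm}

\begin{proof}
The form $f$ restricts to $x_1x_2x_3+x_4x_5x_6$ on a suitable subspace, so it is irreducible. Its gradient has components
\begin{equation}\label{grad}
Y^\#+u\wedge v,\qquad Y'^\#+u\wedge v,\qquad -(Y+Y')(v,\cdot)_{|U},\qquad (Y+Y')(u,\cdot)_{|U}.
\end{equation}
These $40$ quadrics are linearly independent, so $V(f)$ is not a cone.

We now write down a vector in the kernel of the hessian matrix. Suppose that $\pi=\Pf(Y)$ and $\pi'=\Pf(Y')$ are non-zero, and consider the alternating forms on $U$
$$C=\Big(\frac{Y^\#\wedge u\wedge v}{\pi}+\frac{Y'^\#\wedge u\wedge v}{\pi'}\Big)_{|U},\qquad R=(Y+Y')_{|U}+C .$$
Since $\dim U=5$, the vector $\alpha\in U$ of the signed Pfaffians of order four of $R$ satisfies $R(\alpha,\cdot)=0$. Put
$$\lambda=Y(\alpha,u),\qquad\mu=Y(\alpha,v),\qquad w=\lambda v-\mu u,\qquad\eta=\alpha\wedge w,$$
and
$$h=(\dot Y,\dot Y',\dot u,\dot v)=\Big(-\frac{Y^\#\wedge\eta}{\pi},\ -\frac{Y'^\#\wedge\eta}{\pi'},\ \lambda\alpha,\ \mu\alpha\Big).$$
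We claim that the derivative of \eqref{grad} along $h$ is zero.

First, $Y(\eta)=\lambda\mu-\mu\lambda=0$. Also $C(\eta)=0$, since $w$ is a combination of $u$ and $v$. From $R(\eta)=0$ we then get $Y'(\eta)=0$. By \eqref{adj} the derivatives $Y\wedge\dot Y$ and $Y'\wedge\dot Y'$ of $Y^\#$ and $Y'^\#$ are both equal to $-\eta$. The derivative of $u\wedge v$ is $\lambda\,\alpha\wedge v+\mu\,u\wedge\alpha=\eta$. This settles the first two components.

Next, $\eta\wedge u=-\lambda\,u\wedge v\wedge\alpha$ and $\eta\wedge v=-\mu\,u\wedge v\wedge\alpha$. Hence for $z\in U$
$$(\dot Y+\dot Y')(u,z)=\lambda\,C(\alpha,z),\qquad(\dot Y+\dot Y')(v,z)=\mu\,C(\alpha,z).$$
So the derivatives of $(Y+Y')(u,z)$ and $(Y+Y')(v,z)$ are $\lambda R(\alpha,z)$ and $\mu R(\alpha,z)$, which vanish. This proves the claim, and $W_f$ contains all the values of $h$.

The form $f$ is invariant under $\SL(U)\times\SL_2\times\mathbb Z/2$, where $\SL(U)$ fixes $e_6$, the group $\SL_2$ acts on the pair $(u,v)$, and $\mathbb Z/2$ exchanges $Y$ and $Y'$. Write $Y=(A,b)$ and $Y'=(A',b')$ according to the decomposition $\Lambda^2E^*=\Lambda^2U^*\oplus U^*$. Then $V$ is the sum of five pairwise non-isomorphic irreducible representations, with coordinates
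$$A+A',\qquad A-A',\qquad b+b',\qquad b-b',\qquad(u,v).$$
Since $W_f$ is invariant, to prove $W_f=V$ it is enough to show that none of the five components of $h$ is identically zero. Take
$$Y=e^{12}+e^{34}+e^{56},\quad Y'=e^{23}+e^{45}+e^{16},\quad u=\varepsilon e_2,\quad v=\varepsilon(e_2-e_4).$$
Then $\pi=\pi'=1$, and $Y^\#$, $Y'^\#$ are obtained by lowering the indices. Up to sign and to lowest order in $\varepsilon$ we have $\alpha=e_1+e_3+e_5$, $\lambda=\varepsilon$, and $\eta=\varepsilon^2\eta_0$ with $\eta_0=(e_1+e_3+e_5)\wedge(e_2-e_4)$. In particular $\dot u\neq0$. Moreover
\begin{align*}
Y^\#\wedge\eta_0&=(e_1+e_3)\wedge(e_2-e_4)\wedge e_{56}+(e_{1245}-e_{2345}),\\
Y'^\#\wedge\eta_0&=(e_3+e_5)\wedge(e_2-e_4)\wedge e_{16}+(e_{1245}-e_{1234}).
\end{align*}
The two terms containing $e_6$ give the leading parts of $\dot A$ and $\dot A'$, and they are linearly independent. The other two give the leading parts of $\dot b$ and $\dot b'$, and they are linearly independent too. Thus $f$ is coreless.

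Finally, the sum of $k$ copies of $f$ is irreducible and coreless, it does not define a cone, and it has $\kappa\geq k$. By Lemma \ref{section} and Bertini's Theorem, its general linear sections provide examples in $n$ variables for $39k+1\leq n\leq40k$. For $k\geq39$ these intervals cover all $n\geq1522$.
\end{proof}

\begin{rmk}\label{open}
The cubic \eqref{f40} is unstable. If the entries of $A,A'$ have weight $2$, those of $b,b'$ weight $-4$ and those of $u,v$ weight $-1$, then every monomial has weight zero while the weights add up to $-10$. We do not know whether every cubic with vanishing hessian is unstable. By Theorem \ref{main}, three is the only degree $d\geq 3$ in which this can be true in all dimensions.
\end{rmk}

\section{Examples in low dimensions}\label{low}

The integer $N_0(d)$ given by the proof of Theorem \ref{main} is large. If stability is not required, there are much smaller coreless forms. They are obtained by substituting the five Pfaffians of a generic skew-symmetric matrix of order five into \eqref{perazzo}.

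Let now $E=\C^5$. Define $\varphi=(\varphi_1,\ldots,\varphi_5):\Lambda^2E\to E^*$ by $\varphi_a(\omega)=a\wedge\omega\wedge\omega$ for $a\in E$. The fiber of $\varphi$ over $t\neq0$ is a smooth affine quadric spanning $\Lambda^2(\ker t)$, and the fiber over $0$ has codimension three. For $m\geq0$ put
$$\Delta_j=y_jt_4+z_jt_5,\qquad Q=P(t)+\sum_{j=1}^m\Delta_j^2,\qquad f_m=Q(\varphi(\omega),y,z).$$
Thus $f_m$ is a sextic form in $10+2m$ variables, and
$$f_0=\varphi_1\varphi_4^2+\varphi_2\varphi_4\varphi_5+\varphi_3\varphi_5^2 .$$

\begin{thm}\label{sextic}
The form $f_m$ is irreducible and coreless, $V(f_m)$ is not a cone, and $\kappa(f_m)\geq m+1$. Consequently, for every $N\geq9$ there is an irreducible sextic hypersurface in $\p^N$ with vanishing hessian such that neither it nor its polar image is a cone.
\end{thm}

\begin{proof}
Let $t=\varphi(\omega)$, and let $a\in E$ be the gradient of $Q$ with respect to $t$. Its first three entries are $t_4^2,\,t_4t_5,\,t_5^2$. For $y=z=0$ we have $t(a)=3P(t)$, so $t(a)\neq0$ in general.

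For $b\in E^*$ with $b(a)=0$ put $h_b=-a\wedge\iota_b\omega/t(a)$, where $\iota_b$ is the contraction. This vector lies in the vertex of $\varphi_a$. Applying $\iota_b$ to the identity $c\wedge a\wedge\omega\wedge\omega=0$, $c\in E$, we find $d\varphi_\omega(h_b)=b$. By Lemma \ref{chain}, a vector $(b,\dot y,\dot z)\in\ker\Hess_Q$ with $b(a)=0$ thus lifts to a vector $(h_b,\dot y,\dot z)\in\ker\Hess_{f_m}$. There are $m+1$ independent vectors of this kind, namely
$$b=(t_5^2,\,-2t_4t_5,\,t_4^2,\,0,\,0),\qquad\dot y=\dot z=0,$$
and, for each $j=1,\ldots,m$,
$$b=\Delta_j\,(-t_5/t_4,\,0,\,t_4/t_5,\,0,\,0),\qquad(\dot y_j,\dot z_j)=(t_5,-t_4),$$
with the other entries of $\dot y,\dot z$ equal to zero. Hence $\kappa(f_m)\geq m+1$.

Consider the first of these vectors at $y=z=0$. For fixed general $t$, the vectors $\iota_b\omega$ with $\omega\in\varphi^{-1}(t)$ span $\ker t\cap\ker b$, which is a complement of $\C a$ in $\ker b$. So $W_{f_m}$ contains $a\wedge\ker b$. If we vary $t_1,t_2,t_3$, then $b$ does not change and $a$ spans a hyperplane of $\ker b$. Therefore $W_{f_m}$ contains $\Lambda^2(\ker b)$. Varying $(t_4:t_5)$ we obtain three independent covectors $b$, and the three corresponding spaces $\Lambda^2(\ker b)$ span $\Lambda^2E$. Modulo $\Lambda^2E$, the values of the other $m$ vectors span all the directions $y_j,z_j$. Thus $f_m$ is coreless.

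For $y=z=0$ the gradient of $f_m$ is $2\,a\wedge\omega\in\Lambda^3E=(\Lambda^2E)^*$. For fixed general $t$ these vectors span $a\wedge\Lambda^2E$. The vectors $a=\nabla P(t)$ span $E$, so the values of the gradient at $y=z=0$ span $\Lambda^3E$. The derivatives with respect to the $y_j,z_j$ are linearly independent, and it follows that $V(f_m)$ is not a cone.

Outside a set of codimension three, $\varphi$ is a smooth map onto $E^*\setminus\{0\}$ with irreducible fibers. Since $P$ is irreducible, so is $f_0$, and hence so is $f_m$. This gives the examples with $N=9+2m$. Those with $N=8+2m$, $m\geq1$, are their general hyperplane sections, by Lemma \ref{section}.
\end{proof}

\begin{rmk}
By Lemma \ref{section} every coreless form has a coreless linear section with $\codim Z=1$. If $Z=V(g)$, the components of the Gordan--Noether map $\nabla g\circ\nabla f$ are then linearly independent. In the language of \cite{dB1,dB2}, homogeneous quasi-translations without linear invariants therefore do arise from hessians, even from those of cubic forms. We do not claim that the dimensions in Theorems \ref{cubic} and \ref{sextic} are the least possible.
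\end{rmk}

\end{document}
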